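\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\tec}{Teichm\"uller}

\title{Four Annuli Show That Teichm\"uller Space is Not Gromov Hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The \tec\ space of a torus is a hyperbolic plane, but in higher genus the
\tec\ metric fails the usual tests for negative curvature. Masur \cite{Ma}
showed that it fails Busemann's test. Twenty years later, Masur and Wolf
\cite{MW} showed that it also fails the coarse test of Gromov \cite{Gr}: its
geodesic triangles are not uniformly thin. Their argument follows the sides of
triangles built from Dehn twists. It uses Jenkins--Strebel differentials, the
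Marden--Masur description of the extremal map for a twist, and Kerckhoff's
formula for the distance.

Several other proofs have appeared since. McCarthy and Papadopoulos gave one
based on the visual sphere \cite{MP1} and another based on the action of the
mapping class group \cite{MP2}. The theorem follows from Minsky's product
regions theorem \cite{Min2}. When the surface is large enough, it also follows
from the stability of quasigeodesics, once one checks that pseudo-Anosov maps of
two disjoint subsurfaces span a quasi-flat. The shortest published proof we know
is Ivanov's \cite{I}. It combines Masur's construction of non-diverging
Jenkins--Strebel rays with the exponential divergence of geodesics in a Gromov
hyperbolic space.

Our aim is to prove the theorem (Theorem~\ref{main}), for closed and punctured
surfaces at once, directly from the definition of the metric. We need no
quadratic differentials, extremal maps or mapping classes, no information about
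where the geodesics run, and no theory of hyperbolic spaces. The analysis
consists of Gr\"otzsch's inequality for annuli and one use of the
Cauchy--Schwarz inequality.

The idea is to deform a fixed surface by stretching one annulus by a factor $K$.
Stretches of two disjoint annuli differ by a dilatation of at most $K$, because
they take place in different parts of the surface. Stretches of two crossing
annuli differ by a dilatation of order $K^2$, because crossing annuli on one
surface cannot both be long. This produces two points having two approximate
midpoints that are far apart, which thin triangles forbid.

The ingredients are not new. The four curves we use are those of \cite{MW}.
Stretching an annulus is a familiar form of grafting (see \cite{DW}), and our
lower bound is a case of the inequality between intersection number and extremal
length (see \cite{GM,Min1}). The sup-metric behavior of disjoint annuli is the
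subject of \cite{Min2}. Closest in spirit is the work of Miyachi, who related
the Gromov product to the intersection number \cite{Miy1} and observed that the
relation of having Gromov product tending to infinity is not transitive on
sequences in \tec\ space \cite[\S2.2]{Miy2}. Our four points are an elementary,
finite version of that failure. What this note contributes is the observation
that all six distances between them can be estimated by hand.

Section~2 fixes the definitions and describes the stretching. Section~3 contains
the theorem and its proof.

\setcounter{section}{1}
\section{Background and Notation}

\subsection{\tec\ space and its metric}
Let $M$ be an oriented surface of genus $g$ with $n\ge0$ punctures. A point of
the \tec\ space $T_{g,n}$ is represented by a Riemann surface structure of finite
conformal type on $M$. Two structures are identified when some conformal map
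between them is homotopic to the identity. The \tec\ distance is
\[
d(S,S')=\tfrac12\log\inf K,
\]
where the infimum is over all $K$ for which there is a $K$-quasiconformal
homeomorphism $S\to S'$ homotopic to the identity.

\subsection{Annuli, crossing, stretching}
Let $C_a=(\mathbb R/\mathbb Z)\times(0,a)$ be the flat cylinder with conformal
coordinate $\theta+it$. An \emph{annulus of modulus $a$} in $S$ is an open set
$A$ conformally equivalent to $C_a$. We call $t\colon A\to(0,a)$ its \emph{height
function}. By the conformal invariance of the Dirichlet integral,
\begin{equation}\label{energy}
\int_A|\nabla t|^2=a
\end{equation}
in any conformal metric on $S$. The level sets of $t$ are simple closed curves,
and $A$ is an annulus \emph{about} $\alpha$ if they are homotopic to $\alpha$.
Gr\"otzsch's inequality \cite[Chapter~I]{LV} says that a $K$-quasiconformal
homeomorphism takes an annulus of modulus $a$ to an annulus of modulus between
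$a/K$ and $Ka$.

Two simple closed curves \emph{cross} if every simple closed curve homotopic to
the first meets every simple closed curve homotopic to the second.

Suppose that $A\subset S$ is an annulus of modulus $m$ that forms the middle part
of a taller annulus, so that $\partial A$ consists of two analytic curves. Given
$K>1$, cut $S$ along the middle level curve of $A$ and insert a flat cylinder of
circumference $1$ and height $(K-1)m$. This replaces $A\cong C_m$ by $C_{Km}$.
Identify $M$ with the new surface by the homeomorphism that is
$(\theta,t)\mapsto(\theta,Kt)$ on $A$ and the identity elsewhere. We denote the
resulting structure on $M$ by $S_A$, and say that it is obtained by
\emph{stretching $A$ by $K$}.

In $S_A$, the annulus $A$ has modulus $Km$. The identity map $S\to S_A$ is
piecewise smooth, has dilatation $K$ on $A$, and is conformal off $\overline A$.
If $B$ is a second such annulus, stretched by the same $K$, and
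$\overline A\cap\overline B=\emptyset$, then the identity map $S_A\to S_B$ has
dilatation $K$ on $A\cup B$ and is conformal off $\overline A\cup\overline B$.
Both maps are therefore $K$-quasiconformal, and
\begin{equation}\label{upper}
d(S,S_A)\le\tfrac12\log K,\qquad d(S_A,S_B)\le\tfrac12\log K .
\end{equation}

\subsection{Gromov hyperbolicity}
We write $[yz]$ for a geodesic segment from $y$ to $z$. That such segments exist
in $T_{g,n}$ is classical, and we use nothing else about them.

\begin{definition}\label{hyp}
A geodesic metric space is \emph{Gromov hyperbolic} if, for some $\delta\ge0$,
each point on a side of a geodesic triangle lies within distance $\delta$ of a
point on one of the other two sides.
\end{definition}

\section{Main Theorem}

We can now prove the theorem of Masur and Wolf. For closed surfaces, its
hypothesis is simply $g\ge2$.

\begin{theorem}\label{main}
If $3g-3+n\ge2$, then $(T_{g,n},d)$ is not Gromov hyperbolic.
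\end{theorem}

\subsection*{Proof}
A pants decomposition of $M$ has $3g-3+n$ curves, so we may pick two of them,
$\beta_1$ and $\beta_2$. Cutting along all the pants curves except $\beta_i$
leaves $\beta_i$ inside a one-holed torus or a four-holed sphere. In that piece,
choose a simple closed curve $\gamma_i$ crossing $\beta_i$. Then $\beta_2$ is
disjoint from both $\beta_1$ and $\gamma_1$.

Fix a structure $S$ on $M$. Take tubular neighborhoods of the four curves, thin
enough that the neighborhood of $\beta_2$ misses those of $\beta_1$ and
$\gamma_1$. Each is conformally an annulus. Passing to their middle parts, we
obtain annuli $B_1,B_2,G_1,G_2$ about $\beta_1,\beta_2,\gamma_1,\gamma_2$, all of
the same small modulus $m=e^{-c}$, with $\overline{B_2}$ disjoint from
$\overline{B_1}\cup\overline{G_1}$.

Now let $r>0$ be arbitrary; the constant $c$ does not depend on it. Stretching by
$K=e^{2r}$, define four points of $T_{g,n}$ by
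\[
x=S,\qquad y=S_{B_1},\qquad z=S_{G_1},\qquad w=S_{B_2}.
\]
By \eqref{upper},
\begin{equation}\label{sides}
d(x,y),\ d(x,z),\ d(w,y),\ d(w,z)\ \le\ r .
\end{equation}
The two remaining distances are bounded below by the next lemma.

\begin{lemma}\label{cross}
Let $\alpha$ and $\alpha'$ be crossing curves on $M$. If a structure $X$ contains
an annulus $A$ of modulus $a$ about $\alpha$, and a structure $X'$ contains an
annulus $A'$ of modulus $a'$ about $\alpha'$, then
\[
d(X,X')\ge\tfrac12\log(aa').
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cross}]
Let $h\colon X\to X'$ be $L$-quasiconformal and homotopic to the identity. Then
$h(A)$ is an annulus about $\alpha$ in $X'$, of modulus $b\ge a/L$. Let $u$ and
$v$ be the height functions of $h(A)$ and $A'$. Since $\alpha$ and $\alpha'$
cross, every level curve of $u$ meets every level curve of $v$. In other words,
the smooth map
\[
(u,v)\colon h(A)\cap A'\longrightarrow(0,b)\times(0,a')
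\]
is onto. The area of its image is at most the integral of the absolute value of
its Jacobian. So, by the Cauchy--Schwarz inequality and \eqref{energy},
\[
ba'\le\int_{h(A)\cap A'}|du\wedge dv|
\le\Big(\int_{h(A)}|\nabla u|^2\Big)^{1/2}
   \Big(\int_{A'}|\nabla v|^2\Big)^{1/2}
=(ba')^{1/2}.
\]
Hence $ba'\le1$, and $L\ge a/b\ge aa'$.
\end{proof}

\subsection*{Conclusion of the proof of Theorem \ref{main}}
The structures $y$ and $z$ contain annuli of modulus $Km$ about the crossing
curves $\beta_1$ and $\gamma_1$, respectively. The structure $w$ contains an
annulus of modulus $Km$ about $\beta_2$, while $x$ contains one of modulus $m$
about $\gamma_2$. Lemma~\ref{cross} therefore gives
\begin{equation}\label{diagonals}
d(y,z)\ge2r-c,\qquad d(x,w)\ge r-c .
\end{equation}

Suppose that Definition~\ref{hyp} holds with constant $\delta$. Let $o$ be the
midpoint of a segment $[yz]$, so that $d(o,y)=d(o,z)\ge r-c/2$. Let $p$ be either
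$x$ or $w$, and consider a triangle $[yz]\cup[yp]\cup[zp]$. Some point $o'$ of
$[yp]$ or $[zp]$ lies within $\delta$ of $o$. The estimates for $y$ and $z$ are
the same, so we may assume $o'\in[yp]$. By \eqref{sides},
\[
d(o',p)=d(y,p)-d(y,o')\le r-(r-c/2-\delta)=c/2+\delta .
\]
Thus both $x$ and $w$ lie within $c/2+2\delta$ of $o$, and so
\[
r-c\le d(x,w)\le c+4\delta .
\]
This is false for $r>2c+4\delta$. \qed

\begin{remark}
Geodesics enter only through the form of Definition~\ref{hyp}. By \eqref{sides}
and \eqref{diagonals}, the sum $d(y,z)+d(x,w)$ exceeds both $d(x,y)+d(w,z)$ and
$d(x,z)+d(w,y)$ by at least $r-2c$. This violates Gromov's four-point condition
directly. The hypothesis of the theorem is sharp, since for $3g-3+n\le1$ the
space $T_{g,n}$ is a point or a hyperbolic plane.
\end{remark}

\end{document}
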